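\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Separating Degree-Driven from Weight-Driven Growth\\ in an Evolving Model of Weighted Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Wu, Wang, Zhou, Di and Fan introduced a weighted network in which links are attracted by degree, by vertex weight, or by local closeness. They left open whether the first two mechanisms can be told apart. We answer this question and find the optimal rates. Without the local term, every mixture of the two mechanisms has the same limiting degree and weight distribution, which we determine. Nevertheless, the mixture can be recovered from one unlabelled network. The whole history of an $n$-vertex network carries Fisher information asymptotic to $I(p)\log^2n$, with $I(p)$ explicit. The optimal error is therefore of order $1/\log n$, and logarithmically many unlabelled snapshots attain it. With the local term, the optimal error drops to $n^{-1/2}$ and the clustering coefficient stays bounded away from zero. For all parameters, the edge weights have an exponentially bounded tail.
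\end{abstract}

Pacs: 89.75.Hc 05.40.-a 02.50.Tt

\section{Introduction}

In a collaboration network, an author's standing can be measured by the number of partners (degree) or by the number of collaborations (vertex weight). Growth models differ on which of the two attracts new links. The Barab\'asi--Albert (BA) model \cite{BA} uses degree, while Barrat, Barth\'elemy and Vespignani \cite{BBV} use weight. Li et al.\ \cite{Li} put both in one model, mixed by a parameter $p$. They also let old vertices make links, and added a local term of strength $\delta$.

The first problem raised by this model is its weight distribution. For $p=1$ and $\delta=0$, a continuum approximation in \cite{Li} gives a law proportional to $(w+2lm)^{-3}$. The other cases were studied by simulation. Rigorous degree laws are known for the BA model \cite{BRST} and for the Cooper--Frieze model \cite{CF,Cooper}, which lets old vertices make links and covers the case $p=1$, $\delta=0$ up to the order of the steps. Pittel \cite{Pittel} counted the parallel edges of the BA multigraph. In these works a repeated link counts fully towards attraction, so they do not address $p<1$.

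The second problem, which \cite{Li} lists among its main aims and leaves open, is to distinguish the degree-driven model from the weight-driven one. Later work suggests why this is hard: many variants of preferential attachment have the same local limit \cite{GHHR}. Likelihood methods for mixtures of growth rules have been proposed \cite{AMC}, and Gao and van der Vaart \cite{GV} proved local asymptotic normality at rate $n^{-1/2}$ for affine attachment. However, their parameter changes the limiting degree law, and $p$ does not when $\delta=0$. We know of no earlier result that separates the two models or limits how well this can be done.

We solve both problems for $\delta=0$, and the second also for $\delta>0$. The information about $p$ comes from vertices of small degree that have a repeated link. When $\delta=0$, there are only about $\log t$ of them at time $t$, and each is touched at a rate of order $1/t$ that depends on $p$. Summing over time gives $\log^2n$.

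Section \ref{sec:model} defines the model and derives its distributions (Theorems \ref{th:edge} and \ref{th:law}). Section \ref{sec:role} contains the main results (Theorems \ref{th:lan} and \ref{th:snap}). Section \ref{sec:delta} treats the local term (Theorem \ref{th:delta}).

\section{Model and theoretical analysis}\label{sec:model}

\subsection{The model}

Fix integers $m\ge2$, $l\ge0$ and $n_0>m$, and put $M=m(1+l)$. The network $G_t$ has vertices $1,\dots,t$, and $G_{n_0}$ is complete with one link on each edge. The weight $T_e$ of an edge is the number of links made on it; this is the linear weight function of \cite{Li}. A link on an existing edge is a \emph{repeat}.

Vertex $i$ has degree $k_i$, weight $w_i=\sum_{e\ni i}T_e$ and \emph{excess} $x_i=w_i-k_i$. Loops are allowed and count twice. The totals are $K$, $W$ and $X=W-K$. Thus $K\ge t$, $W=2Mt+O(1)$, and $X/2$ is the number of repeats. We write $\partial i$ for the set of neighbours of $i$ other than $i$.

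Let $0\le\delta\le p\le1$ with $\delta<1$, and set $\theta=(p-\delta)/(1-\delta)$. Define the \emph{global law}
\[
P_i=(1-\theta)\frac{k_i}{K}+\theta\frac{w_i}{W}=\frac{k_i}K+\theta\Delta_i,
\qquad \Delta_i=\frac{x_i-k_iX/K}{W}.
\]
The \emph{local law} $L_u$ lives on the set $\partial^{1,2}u$ of vertices at distance one or two from $u$. It is proportional to the similarity $\lambda_{ui}$, the maximum of $(\sum_e1/T_e)^{-1}$ over paths from $u$ to $i$. On this set, $1/2\le\lambda_{ui}\le\min(w_u,w_i)$. A step from $G_t$ to $G_{t+1}$ runs as follows.
\begin{enumerate}
\item The \emph{initiators} are the new vertex $t+1$, followed by $l$ independent uniform vertices of $G_t$.
\item Each initiator $u$ makes $m$ links, with targets drawn independently from $(1-\delta)P+\delta L_u$, computed in $G_t$.
\item The new vertex has no neighbours at first. Its first target is drawn from $P$, and its local law is computed after adding that link.
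\end{enumerate}
Rule 2 is Eq.\ (2) of \cite{Li}. The treatment of loops and the timing of updates, which are not fully specified there, are our conventions. For $\delta=0$ we have $\theta=p$, so $p=0$ is the degree-driven model and $p=1$ is the weight-driven model.

With $a_i=k_i+\theta x_i$, we have
\begin{equation}\label{basic}
\frac{k_i}W\le\frac{a_i}W\le P_i\le\frac{a_i}K\le\frac{w_i}K\le\frac{w_i}t,
\qquad \sum_i|\Delta_i|\le\frac{2X}W .
\end{equation}

Constants $c,C>0$ may change from line to line. A prime marks the value at time $t+1$, and $\E_t$ is expectation given the history up to time $t$. We write $O_1(g)$ or $o_1(g)$ for a variable whose mean absolute value is $O(g)$ or $o(g)$. An event is \emph{very likely} if it fails with probability smaller than every power of $1/t$. Following \cite{EKY}, we write $Y\prec g$, or $Y=O_\prec(g)$, if $|Y|\le t^\varepsilon g$ is very likely for each $\varepsilon>0$, uniformly in any vertex index. Our variables are polynomially bounded, so $Y\prec g$ implies $Y=O_1(t^\varepsilon g)$ for the powers of $t$ used as $g$ below.

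\subsection{Analytic results for the edge weights}

Let $o_i$ be the number of links initiated by $i$, each initial link being assigned to one of its ends.

\begin{theorem}\label{th:edge}
For all parameters, $\max_io_i\prec1$ and
\[
\E\sum_eT_e\one\{T_e\ge r\}\le Ct\,e^{-cr}\qquad(r\ge0).
\]
In particular, the largest edge weight is $O(\log t)$ with probability tending to one.
\end{theorem}

\begin{proof}
We have $o_i\le C+mA_i$, where $A_i$ is a sum of independent Bernoulli variables with total mean at most $l\log(et/i)$. For small $c$ this gives $\E e^{co_i}\le C(t/i)^{1/2}$, so $\E\sum_ie^{co_i}\le Ct$. Every edge has an end that initiated at least half of its links. The sum in the theorem is therefore at most $2\sum_io_i\one\{o_i\ge r/2\}$. Both claims follow.
\end{proof}

So the power law for edge weights seen in the simulations of \cite{Li} cannot be the limiting law.

\subsection{Basic estimates}

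From here to the end of Section \ref{sec:role}, $\delta=0$. Put
\[
S=\sum_iw_i^2,\qquad b_i=w_i'-w_i,\qquad \sigma=M(1+m+4lm).
\]
The \emph{ends} of a step are its $l$ old initiators and its $M$ targets. Given $G_t$ they are independent, and each equals $i$ with probability at most $w_i/t$. A repeat requires either two equal ends or a target adjacent to its initiator. Hence
\begin{equation}\label{rep}
\Pr(\text{a repeat or two equal ends}\mid G_t)\le CS/t^2 .
\end{equation}

\begin{lemma}\label{le:apriori}
We have $w_{\max}\prec\sqrt t$, $S\prec t$, $X\prec1$ and $S=\sigma t\log t+O_1(t)$.
\end{lemma}

\begin{proof}
We first bound $K$ from below. Give each edge to the initiator of its first link, and let $\bar o_i\le o_i$ count the edges given to $i$. Then $\nu_i=2(1-p)\bar o_i/K+2p\,o_i/W$ is a probability vector, with $P\ge\nu/2$ and $\nu_{\max}\le2\max_io_i/t$. So each target may be drawn from $\nu$ with probability $1/2$. Such a target is adjacent to its initiator, or equal to another end, with probability at most $C\nu_{\max}$.

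The first link of the new vertex is never a repeat. A step therefore creates on average at least $1+(M-1)/2-C\nu_{\max}$ edges. By Theorem \ref{th:edge} and Azuma's inequality, $K\ge(M+\frac12)t$ is very likely.

Next suppose that $\gamma\in(\frac12,1)$ and that $M/K\le\gamma/t$ is very likely. We have $b_i\le2M$ and $\E_tb_i\le Mw_i/K+lm/t$. So for each integer $\kappa\ge1$,
\[
\E(w_i')^\kappa\le\Big(1+\frac{\kappa\gamma}t\Big)\E w_i^\kappa+\frac Ct\E w_i^{\kappa-1}+\frac C{t^2}.
\]
Induction on $\kappa$ gives $\E w_i^\kappa\le C_\kappa(t/i)^{\kappa\gamma}$. Hence $w_i\prec(t/i)^\gamma$ and $S\prec t^{2\gamma}$.

By \eqref{rep}, the number of steps with a repeat has compensator $\prec t^{2\gamma-1}$; the steps before time $t^\varepsilon$ are bounded trivially. For a counting process $Y$ with compensator $A$, the process $\exp(Y-(e-1)A)$ is a supermartingale. Thus $X\prec t^{2\gamma-1}$.

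Taking $\gamma=M/(M+\frac12)$ shows that $X\le t^{1-c}$ is very likely. Then every $\gamma\in(\frac12,1)$ is admissible, which proves the three $\prec$ bounds.

Finally, \eqref{basic} gives $\sum_iw_iP_i=S/W+O_\prec(t^{-1/2})$. Also $\sum_{i\le t}b_i^2=M+lm^2$ unless two ends are equal. Therefore
\[
\E_t(S'-S)=2M\sum_iw_iP_i+\frac{2lmW}t+M+lm^2+m^2+O_\prec(t^{-1})
=\frac St+\sigma+O_\prec(t^{-1/2}).
\]
Moreover $\E_t(S'-S)^2\le C\sum_iw_i^3/t\prec\sqrt t$. So $S/t$ has drift $\sigma/(t+1)+O_\prec(t^{-3/2})$, and its martingale part is bounded in $L^2$.
\end{proof}

We record two one-step estimates. If $w_v$ is bounded by a constant, then \eqref{basic} and $X\prec1$ give
\begin{equation}\label{step}
\Pr(b_v=1\mid G_t)=\frac{a_v}{2t}+O_\prec(t^{-2}),\qquad
\Pr(b_v=m\mid G_t)=\frac lt+O(t^{-2}),
\end{equation}
and the other nonzero values have total probability $O(t^{-2})$.

For the second estimate, let $q_u$ be the $P$-mass of the vertices already joined to $u$, with $q_{t+1}=0$. Let
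\[
\chi=\sum_iP_i^2=S/W^2+O_\prec(t^{-3/2}).
\]
Then $q_u\le\sqrt{k_u\chi}\prec t^{-1/4}$. Consider the $m$ links of an initiator $u$, apart from the other links of the step. Apply inclusion--exclusion to the events that one target is already joined to $u$, and that two targets are equal. It gives
\begin{equation}\label{one}
\begin{split}
\Pr(\text{exactly one repeat})&=\Big(mq_u+\tbinom m2\chi\Big)\big(1+O_\prec(t^{-1/4})\big),\\
\Pr(\text{more than one repeat})&=(q_u+\chi)\,O_\prec(t^{-1/4}).
\end{split}
\end{equation}

The master equations below are all solved by the following standard argument.

\begin{lemma}\label{le:rec}
Let $(g_t,\gamma)$ be $(t,1)$, $(t\log t,1)$ or $(\log t,0)$, and let $c>0$. Suppose that
\[
\E_t(Y'-Y)=\frac{Ag_t-cY}t+o_1(g_t/t),\qquad \E(Y'-Y)^2=o(g_t^2/t).
\]
Then $Y_t=Ag_t/(c+\gamma)+o_1(g_t)$.
\end{lemma}

\begin{proof}
Let $\xi_s$ be the martingale differences of $Y$. Iterating from a fixed large time gives
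\begin{equation}\label{voc}
Y_t=O_1(t^{-c})+\sum_{s<t}\alpha_{s,t}\Big(\frac{Ag_s}s+o_1(g_s/s)+\xi_s\Big),
\end{equation}
where $\alpha_{s,t}=\prod_{s<u<t}(1-c/u)=(s/t)^c(1+O(1/s))$. The first term in the sum gives the limit, and the second gives $o_1(g_t)$. The third has variance $o(g_t^2)$.
\end{proof}

\subsection{Analytic results for the degree and weight distributions}

All sequences are indexed by $j\ge m$ and vanish for $j<m$. Put $e_j=\one\{j=m\}$ and
\[
(Q_ay)_j=\frac{j-1-a}2\,y_{j-1}+l\,y_{j-m}-\Big(\frac{j-a}2+l\Big)y_j .
\]
Let $\pi$ solve the triangular system $\pi=Q_0\pi+e$. Let $N_j$ count the vertices of weight $j$.

\begin{theorem}\label{th:law}
Let $\delta=0$ and $p\in[0,1]$.
\begin{enumerate}
\item[(a)] The fractions of vertices with weight $j$ and with degree $j$ both converge in $L^1$ to $\pi_j$, and $\pi_j=2\sigma j^{-3}(1+O(1/j))$.
\item[(b)] The number of repeats in $G_n$ is $\frac1{16}\big((m+4lm)^2-1\big)\log^2n+O_1(\log n)$.
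\item[(c)] The models with any two values of $p$ can be coupled so that, up to time $n$, they differ in $O(\sqrt n)$ links on average.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) At most $X\prec1$ vertices have $x_v>0$, so it suffices to treat weights. By \eqref{step},
\[
\E_t(N_j'-N_j)=(Q_0N)_j/t+e_j+O_\prec(1/t).
\]
Lemma \ref{le:rec} and induction on $j$ give $N_j=\pi_jt+o_1(t)$.

Put $\bar\pi_j=1-\sum_{i\le j}\pi_i$. Summing the equations for $\pi$ gives
\[
\bar\pi_j=\frac j2\pi_j+l\sum_{j-m<i\le j}\pi_i .
\]
Hence $\pi_j\le2\bar\pi_j/j$ and $\bar\pi_{j-1}\le(1+2/j)\bar\pi_j$, so the last sum is $O(\bar\pi_j/j)$. It follows that $\bar\pi_{j-1}/\bar\pi_j=1+2/j+O(j^{-2})$. Thus $\pi_j=2Aj^{-3}(1+O(1/j))$ for some $A>0$.

Multiply the equations by $j$ and sum, to get $\sum_jj\pi_j=2M$. Then multiply them by $j^2$ and sum over $j\le J$. The boundary term $\frac J2\pi_J(J+1)^2$ tends to $A$, and we obtain $A=m^2+lm^2+(\frac12+2lm)2M=\sigma$.

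(b) A repeat formed by links of two different initiator choices in one step has probability $O(\chi/t+t^{-2})\prec t^{-2}$. Also $\sum_uq_u=\sum_hk_hP_h+O(1)=S/W+O_1(1)$. By \eqref{one}, the conditional mean number of repeats in a step is
\[
(1+l)\binom m2\chi+\frac{lm}t\frac SW+O_1(1/t)
=\frac{\sigma(m-1+4lm)}{8M}\frac{\log t}t+O_1(1/t).
\]
Sum over $t$. The martingale part has variance $O(\log^2n)$.

(c) It suffices to couple each $p$ with $p=1$. Use the same initiators, and couple the targets maximally. If $H$ links differ, the two target laws are within total variation distance $(H+X)/W$, by \eqref{basic}. Hence
\[
\E H'\le(1+M/W)\E H+M\E X/W .
\]
Since $M/W=1/(2t)+O(t^{-2})$ and $\E X=O(\log^2t)$, we get $\E H=O(\sqrt t)$.
\end{proof}

Part (a) proves the exponent found in \cite{Li}, for every $p$, and gives the amplitude. For $l=0$, part (b) is the analogue of Pittel's count \cite{Pittel}. Part (c) explains why the two models looked alike in simulations.

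\section{Degree-driven versus weight-driven growth}\label{sec:role}

\subsection{Vertices with a repeated link}

Define $\eta$, $\rho$, $\beta$ and $d=d(p)$ in turn by the triangular equations
\begin{equation}\label{defs}
\begin{gathered}
\eta_j=\frac{e_j+l\pi_{j-m}}{1+l},\qquad \rho=2Q_0\rho+\eta,\\
\beta_j=\frac\sigma{8M}\big[(m-1)\eta_j+4lm\rho_{j-m}\big],\qquad Q_{1-p}\,d+\beta=0 .
\end{gathered}
\end{equation}
Here $\eta$ is the limiting weight law of an initiator just after its step, and $\rho$ is that of a neighbour of a hub. All terms are nonnegative, and $d_m>0$.

Let $D_{j,x}$ count the vertices with weight $j$ and excess $x$. To control large $j$ we use
\[
\Phi=\sum_ix_i^4/\sqrt{k_i}.
\]

\begin{lemma}\label{le:phi}
$\E\Phi=O(\log t)$.
\end{lemma}

\begin{proof}
In one step, the $i$th term increases by at most
\[
C(1+x_i^3)k_i^{-1/2}\one\{x_i'>x_i\}-c\,x_i^4k_i^{-3/2}\one\{k_i'>k_i\}.
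\]
The first link of the new vertex shows that $k_i'>k_i$ with probability at least $k_i/W$. So the negative terms have total conditional mean at most $-c\Phi/t$.

For $x_i$ to increase, $i$ must occur twice among the ends, or be the target of a neighbour, or be an initiator whose own links contain a repeat. This has probability at most $Cw_iw_{\max}/t^2$. Since $X\prec1$, the terms with $x_i^3$ have total conditional mean $\prec t^{-5/4}$.

The remaining terms, including that of the new vertex, are bounded and vanish unless there is a repeat. By \eqref{rep} and Lemma \ref{le:apriori},
\[
\E\Phi'\le(1-c/t)\E\Phi+C(\log t)/t ,
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{le:marks}
For fixed $j$, we have $D_{j,1}=d_j\log t+o_1(\log t)$, and $D_{j,x}=o_1(\log t)$ for $x\ge2$.
\end{lemma}

\begin{proof}
\emph{Neighbours of hubs.} Let $B_j=\sum w_h\one\{w_v=j\}$, summed over ordered pairs $(h,v)$ of distinct adjacent vertices. We first show that
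\begin{equation}\label{B}
B_j=\sigma\rho_j\,t\log t+o_1(t\log t).
\end{equation}
The term of an existing pair changes by
\[
w_h\big(\one\{w_v'=j\}-\one\{w_v=j\}\big)+b_h\one\{w_v'=j\},
\]
which vanishes if $w_v>j$. By \eqref{step}, the first parts have total conditional mean $(Q_0B)_j/t+O_\prec(t^{-1/2})$. The error allows for the $O_\prec(1)$ vertices $v$ with $x_v>0$, each having at most $j$ neighbours.

In the second parts, replacing $w_v'$ by $w_v$ costs $O_\prec(1/t)$ in total, because $\E_tb_hb_v\le Cw_hw_v/t^2$. By \eqref{basic}, what remains has conditional mean
\[
\sum_{(h,v)}(MP_h+lm/t)\one\{w_v=j\}=B_j/(2t)+O_1(1).
\]

For the new pairs we may ignore the event in \eqref{rep}, whose probability is $\prec1/t$ and whose effect is $\prec\sqrt t$. Outside it, a link from $u$ to $i$ adds
\[
(w_i+1)\one\{w_u+m=j\}+(w_u+m)\one\{w_i+1=j\},
\]
where $w_u=0$ for the new vertex. The second term has bounded conditional mean. Summed over the links, the first has conditional mean
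\[
m\frac SW\Big(e_j+\frac{lN_{j-m}}t\Big)+O_1(1)=\frac\sigma2\eta_j\log t+o_1(\log t).
\]
Altogether,
\[
\E_t(B_j'-B_j)=\frac{(Q_0B)_j+B_j/2}t+\frac\sigma2\eta_j\log t+o_1(\log t).
\]
Also $|B_j'-B_j|\le Cw_{\max}$, so $\E(B_j'-B_j)^2\le C\E S=O(t\log t)$. Lemma \ref{le:rec}, with $c=(j-1)/2+l$, and induction on $j$ prove \eqref{B}.

\emph{The master equation.} Consider vertices of weight at most $j$. There are $O_\prec(1)$ of them with positive excess. Each changes its excess with probability $\prec t^{-5/4}$, by \eqref{one}. Otherwise it moves according to \eqref{step}, with $a_v=w_v-(1-p)x_v$.

Now take a vertex of zero excess. It gains excess as the target of a neighbour, or by occurring twice among the ends, with probability $O(t^{-2})$. Summed over vertices this is $O(1/t)$. The only other way is to be an initiator once, which raises the weight by $m$. By \eqref{one}, such initiators and the new vertex enter the class $(j,x)$ at rate $O_1(1/t)$ if $x\ge2$. They enter the class $(j,1)$ at rate
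\begin{equation}\label{create}
\frac{lm}t\frac{B_{j-m}}W+\binom m2\chi\Big(e_j+\frac{lN_{j-m}}t\Big)+O_1(1/t)
=\big(\beta_j+o_1(1)\big)\frac{\log t}t .
\end{equation}
Here we used $\sum_{v:w_v=j-m}q_v=B_{j-m}/W+O_1(1)$, which follows from \eqref{basic}. Thus for $x\ge1$,
\begin{equation}\label{master}
\E_t(D_{j,x}'-D_{j,x})=\frac{(Q_{(1-p)x}D_{\cdot,x})_j+\one\{x=1\}\beta_j\log t+o_1(\log t)}t .
\end{equation}
The increments of $D_{j,x}$ are bounded. They vanish unless there is a repeat, or one of at most $\sqrt j\,\Phi$ vertices of weight at most $j$ is an end. So their second moment is $O((\log t)/t)$. Since $x\le j-1$, the decay constant $(j-(1-p)x)/2+l$ is at least $1/2$. Lemma \ref{le:rec} and induction on $j$ finish the proof.
\end{proof}

\subsection{The optimal separation}

The \emph{record} is the ordered list of all links up to time $n$, with their initiators. Denote its law by $\mathbb P_p$. Every other observation of the network is a function of the record, so lower bounds for the record apply to all of them. Put
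\begin{align*}
I(p)&=\frac14\sum_{j\ge m}\frac{d_j(p)}{j-1+p},\\
\Lambda(p,\tilde p)&=\frac14\sum_{j\ge m}d_j(p)\Big[(j-1+p)\log\frac{j-1+p}{j-1+\tilde p}+\tilde p-p\Big].
\end{align*}

\begin{theorem}\label{th:lan}
Let $\delta=0$ and $p\in[0,1]$. Then $0<I(p)<\infty$, and the following hold.
\begin{enumerate}
\item[(a)] For fixed $h$ with $p+h/\log n\in[0,1]$, under $\mathbb P_p$,
\[
\log\frac{d\mathbb P_{p+h/\log n}}{d\mathbb P_p}=hZ_n-\frac{h^2}2I(p)+o_P(1),
\qquad Z_n\Rightarrow\mathcal N(0,I(p)).
\]
\item[(b)] The maximum likelihood estimator satisfies $\hat p-p=O_P(1/\log n)$. For $0<p<1$, we have $(\hat p-p)\log n\Rightarrow\mathcal N(0,1/I(p))$, and no estimator has local asymptotic minimax squared error below $1/(I(p)\log^2n)$.
\item[(c)] Fix $\tilde p\ne p$ and $\alpha\in(0,1)$. Among tests whose error probability under $p$ is at most $\alpha$, the least error probability under $\tilde p$ is
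\[
\exp\big(-(\Lambda(p,\tilde p)+o(1))\log^2n\big),\qquad 0<\Lambda(p,\tilde p)<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde P=P+(\tilde p-p)\Delta$ be the global law for $\tilde p$ on the same graph. Put $z_i=W|\Delta_i|/k_i$, so that $z_i\le x_i/k_i+X/K$. Since $P_i,\tilde P_i\ge k_i/W$, both $|\Delta_i|/P_i$ and $|\log(P_i/\tilde P_i)|$ are at most $z_i$. For $r=2,3$ we have $w_i(x_i/k_i)^r\le2x_i^4/\sqrt{k_i}$. Hence
\begin{equation}\label{mom}
\E\sum_iP_iz_i^r\le C\,\E\Phi/t+C\,\E(X/K)^r=O\big((\log t)/t\big).
\end{equation}

\emph{Information in one step.} Let $F_i$ stand for either
\[
\Delta_i^2/P_i\qquad\text{or}\qquad P_i\log(P_i/\tilde P_i)-P_i+\tilde P_i .
\]
In both cases
\[
0\le F_i\le\frac{k_iz_i^2}W\le\frac{2x_i^2}{k_iW}+\frac{2k_iX^2}{K^2W}.
\]
If $x_i\ge1$, then $x_ik_i\ge w_i-1$. So the vertices with $x_i=0$ or $w_i>J$ contribute at most $2\Phi/(W\sqrt J)+O_\prec(t^{-2})$ to $\sum_iF_i$. By Lemma \ref{le:marks}, those with $w_i\le J$ and $x_i\ge2$ contribute $o_1((\log t)/t)$.

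For a vertex with $w_i=j\le J$ and $x_i=1$, the numbers $W\Delta_i$, $WP_i$ and $W\tilde P_i$ equal $1$, $j-1+p$ and $j-1+\tilde p$, up to $O_\prec(1/t)$. Lemmas \ref{le:phi} and \ref{le:marks} also give $\sum_jd_j/\sqrt{j-1}<\infty$, so both series converge. Let $t\to\infty$ and then $J\to\infty$. We find that $M\sum_iF_i$ equals $(2I(p)+o_1(1))(\log t)/t$ in the first case, and the same with $\Lambda$ in the second. Summing over $t$,
\begin{equation}\label{info}
\frac1{\log^2n}\sum_{t<n}M\sum_iF_i\ \longrightarrow\ I(p)\ \text{ or }\ \Lambda(p,\tilde p)\qquad\text{in }L^1 .
\end{equation}
All terms of the two series are nonnegative, and those with $j=m$ are positive.

(a) For a link with target $i$, put $\zeta=\Delta_i/P_i$. The log-likelihood ratio is $\sum\log(1+h\zeta/\log n)$, summed over links. The $\zeta$ are martingale differences. By \eqref{info} their conditional variances sum to $(I(p)+o_1(1))\log^2n$, and by \eqref{mom} we have $\sum\E|\zeta|^3=O(\log^2n)=o(\log^3n)$.

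The martingale central limit theorem under Lyapunov's condition \cite[Corollary 3.1]{HH} gives $Z_n=\sum\zeta/\log n\Rightarrow\mathcal N(0,I(p))$. The third-moment bound also gives $\max|\zeta|=o_P(\log n)$. By Burkholder's inequality with exponent $3/2$, it shows that $\sum\zeta^2$ differs from its compensator by $O_P(\log^{4/3}n)$. A Taylor expansion now proves (a).

(b) The log-likelihood is concave in $p$. By (a), it is lower at $p\pm h/\log n$ than at $p$, whenever that point is admissible, with limiting probability close to one for large $h$. This gives the rate. For interior $p$, maximizers of concave functions with the expansion (a) satisfy $(\hat p-p)\log n=Z_n/I(p)+o_P(1)$ \cite{HP}. The lower bound is the H\'ajek--Le Cam local asymptotic minimax theorem \cite{LY}, whose hypothesis is (a).

(c) The sum in \eqref{info}, in its second case, is the compensator of $\log(d\mathbb P_p/d\mathbb P_{\tilde p})$. By \eqref{mom}, the martingale part has variance $O(\log^2n)$. So this log-ratio, divided by $\log^2n$, tends to $\Lambda$ in $\mathbb P_p$-probability.

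The test that accepts $p$ when the log-ratio exceeds $(\Lambda-\varepsilon)\log^2n$ has error at most $e^{-(\Lambda-\varepsilon)\log^2n}$ under $\tilde p$, and $o(1)$ under $p$. Conversely, any acceptance region of $\mathbb P_p$-probability at least $1-\alpha$ has $\mathbb P_{\tilde p}$-probability at least $(1-\alpha-o(1))e^{-(\Lambda+\varepsilon)\log^2n}$.
\end{proof}

For example, when $l=0$, equations \eqref{defs} give $d_j=(m^2-1)/(4(j-1+p))$. Then
\[
I(p)=\frac{m^2-1}{16}\sum_{j\ge m-1}\frac1{(j+p)^2}.
\]

\subsection{Separation from unlabelled networks}

The record is often unavailable, but two counts are enough. Take $1\le r\le\frac12\log_2n$ snapshots, at times $t_i=\lfloor n/2^i\rfloor$ for $0\le i<r$. Put
\[
U=\sum_iD_{m,1}(t_i),\qquad V=\sum_iD_{m+1,1}(t_i),\qquad
\check p=\frac{(2l+1)V}{U-V}-m+1,
\]
with $\check p=0$ if $U=V$. This estimator uses no vertex labels, link directions or matching between snapshots.

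\begin{theorem}\label{th:snap}
Let $\delta=0$ and $p\in[0,1]$. Then $\check p-p=O_P\big((r\log n)^{-1/2}\big)$. In particular, one unlabelled network separates the degree-driven from the weight-driven model with error probability tending to zero. With $r$ of order $\log n$, the estimator attains the optimal rate $1/\log n$.
\end{theorem}

\begin{proof}
For $j\in\{m,m+1\}$ we have $j-m<m$, so $B_{j-m}=N_{j-m}=0$ in \eqref{create}. Since $S=\sigma t\log t+O_1(t)$, equation \eqref{master} for $x=1$ then holds with $O_1(1)$ in place of $o_1(\log t)$.

Apply \eqref{voc} to $D_{m,1}$, whose decay constant is $c=(m-1+p)/2+l\ge1/2$. Substitute the result into \eqref{voc} for $D_{m+1,1}$, whose decay constant is $c+1/2$. For both values of $j$ this gives
\[
D_{j,1}(t)=d_j\log t+O_1(1)+\sum_{s<t}\big(\omega_{s,t}\xi_s+\bar\omega_{s,t}\bar\xi_s\big).
\]
The coefficients are deterministic and $O((s/t)^{1/2})$. The martingale differences $\xi_s,\bar\xi_s$ of the two counts have variance $O((\log s)/s)$.

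Summed over the snapshots, the coefficients at time $s$ are at most $C\min\{1,(s/t_{r-1})^{1/2}\}$. So the martingale parts of $U$ and $V$ have variance $O(r\log n)$. Put $\ell=\sum_i\log t_i$, which has order $r\log n$. Then $U/\ell$ and $V/\ell$ equal $d_m$ and $d_{m+1}$ up to $O_P((r\log n)^{-1/2})$.

Finally $\beta_{m+1}=0$, so \eqref{defs} gives $d_{m+1}/d_m=(m-1+p)/(m+p+2l)$. Solving for $p$ gives the formula for $\check p$.
\end{proof}

\section{Clustering and the role of weight when $\delta\ne0$}\label{sec:delta}

Positive local clustering has been proved for other triangle-closing rules \cite{ORS,ORiS}, including that of Holme and Kim \cite{HK}. For the present rule it was observed numerically in \cite{Li}. The local term also makes repeats common, which changes the rate at which $p$ can be learnt.

\begin{theorem}\label{th:delta}
Let $0<\delta<1$ and $p\in[\delta,1]$.
\begin{enumerate}
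\item[(a)] Almost surely, the average local clustering coefficient of $G_n$ has lower limit at least $\delta^3/(54M^2)$.
\item[(b)] For known $\delta$, the record determines $p$ with error $O_P(n^{-1/2})$. For $\delta<p<1$ this is optimal: the records for $p$ and $p+o(n^{-1/2})$ have total variation distance tending to zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $j$ be the first target of the new vertex. Its local law gives similarity $1$ to $j$, and similarity in $[\frac12,1]$ to each vertex of the nonempty set $\partial j$. So its second link closes a triangle with probability at least $\delta/3$.

By Azuma's inequality, almost surely a set $A$ of at least $(\delta/3-o(1))n$ vertices lie in triangles. By Jensen's inequality, their clustering coefficients sum to at least $\sum_{v\in A}2/k_v^2\ge2|A|^3/W^2$. This proves (a).

(b) For the lower bound, note that $p$ enters only through at most $Mn$ independent coins of bias $\theta$, which choose between $w/W$ and $k/K$. At an interior $\theta$, a change of $o(n^{-1/2})$ alters the law of these coins by $o(1)$ in relative entropy. Pinsker's inequality gives the claim.

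For the upper bound, let $A_t=\{i:\Delta_i>0\}$ and $\tau_t=\sum_{i\in A_t}\Delta_i=\frac12\sum_i|\Delta_i|$. Put
\[
Y_t=\one\{\text{the new vertex's first target is in }A_t\}-\sum_{i\in A_t}k_i/K .
\]
Then $\E_tY_t=\theta\tau_t$. So $\sum_{t<n}Y_t/\sum_{t<n}\tau_t$ estimates $\theta$ with error $O_P(\sqrt n)/\sum_{t<n}\tau_t$. It remains to show that $n/\sum_{t<n}\tau_t=O_P(1)$.

Call a vertex \emph{fresh} if it still has weight $m$. It has type 0 if its excess is zero, and type 1 otherwise. The value of $\Delta_i$ is the same for all fresh vertices of type 0, and is larger by at least $1/K$ for those of type 1. Thus, if there are at least $F$ fresh vertices of each type,
\begin{equation}\label{tau}
\tau_t\ge F/(4W).
\end{equation}

\emph{Births.} The new vertex has type 0 with probability at least $((1-\delta)(t-m)/W)^{m-1}$, since $P_i\ge1/W$ for all $i$. Its second link repeats its first with probability at least $\delta\sum_jP_j/(1+k_j)\ge\delta t/(2W)$. Fix a small $\varepsilon>0$. With probability tending to one, at least $c_0\varepsilon n$ vertices of each type are born between times $(1-\varepsilon)n$ and $(1-\varepsilon/2)n$. Here $c_0>0$ does not depend on $\varepsilon$.

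\emph{Survival.} Let $v$ be fresh. It is chosen as an initiator, or as the target of a global link, with probability $O(1/t)$.

If $v\in\partial^{1,2}u$ for an old vertex $u$, then $u\in\partial j\cup\{j\}$ for some $j\in\partial v$. In that case $|\partial^{1,2}u|\ge|\partial j|$, so $L_u(v)\le2m/|\partial j|$. Summing over $u$ and $j$ gives $\sum_uL_u(v)\le4m^2$. So local links of old initiators also hit $v$ with probability $O(1/t)$.

For the new vertex, fix $H\ge1$ and call $j$ \emph{heavy} if $w_j>Hk_j$. At least half the weight of a heavy vertex lies on edges with $T_e>H/2$. By \eqref{basic} and Theorem \ref{th:edge}, the first target is heavy with unconditional probability at most $Ce^{-cH}$. A given local link of the new vertex hits $v$, after a first target that is not heavy, with probability at most
\[
\sum_{j\in\partial v\cup\{v\}}\frac{Hk_j}t\cdot\frac2{|\partial j|+1}\le\frac{4H(m+1)}t .
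\]

Hence, among the vertices born after time $(1-\varepsilon)n$, the expected number that cease to be fresh by time $n$ is at most $C\varepsilon n(H\varepsilon+e^{-cH})$. Choose $H$ large and then $\varepsilon$ small. By Markov's inequality, with probability as close to one as we wish, at least $c_0\varepsilon n/2$ vertices of each type stay fresh from time $(1-\varepsilon/2)n$ to time $n$. Then \eqref{tau} gives $\sum_{t<n}\tau_t\ge c\varepsilon^2n$, as required.
\end{proof}

\section{Concluding Remarks}

The degree-driven and weight-driven models can be told apart. Without the local term, they have the same limiting distributions and can be coupled to agree on all but $O(\sqrt n)$ links on average. They still treat vertices with a repeated link differently, and this determines the mixture to the optimal precision $1/\log n$. Any positive local term improves the optimal precision to $n^{-1/2}$. When comparing such models with data, the informative vertices are those of small degree with a repeated collaboration.

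Some questions remain. For a single unlabelled network with $\delta=0$, we have only shown that the optimal error lies between the orders $1/\log n$ and $1/\sqrt{\log n}$. For $\delta>0$, we have not proved that the degree distribution converges or found its exponent. We have also not treated the saturating weight function or the directed extension of \cite{Li}.

\end{document}
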